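\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\def\ra{\rightarrow}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\mathrm{tr}}
\newcommand{\s}[1]{\slashed{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\Large\bf Sum Rules for $B\ra\pi$ and $D\ra\pi$ Transitions\\[1mm]
to All Orders in $\beta_0\alpha_s$}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the corrections of order $\alpha_s(\beta_0\alpha_s)^n$, for all
$n$, to the correlation function behind the light-cone sum rules for the form
factors $f^+$ and $F_0$ and for the $B^*B\pi$ and $D^*D\pi$ couplings. Closed
expressions are obtained for an arbitrary twist 2 pion wave function and for
the twist 3 term proportional to $\mu_\pi$, at arbitrary momentum transfer.
Beyond one loop, only the $n=1$ twist 2 term of $f^+$ with the asymptotic wave
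function was known. As an application, we derive the $O(\alpha_s^2\beta_0)$
twist 3 spectral density for $f^+(0)$. With the pole mass and fixed sum rule
parameters it raises $f^+_{B\pi}(0)$ by about 0.02, as much as the total error
quoted so far at this order.
\end{abstract}

\section{Introduction}

The measurements of $B\ra\pi l\nu$ have become so precise that $V_{ub}$ depends
critically on the accuracy of the hadronic form factors. At large recoil, these
are provided by QCD sum rules on the light-cone. The sum rules for $f^+$, $F_0$
and the heavy-meson couplings \cite{BKR} reviewed by Khodjamirian and R\"uckl
\cite{KR} contain the twists 2, 3 and 4 in zeroth order in $\alpha_s$. The
missing radiative corrections were named there as a main uncertainty.

The $O(\alpha_s)$ terms of twist 2 and 3 have since been calculated for the form
factors \cite{KRWY,BBB,BZ,DKMMO} and the couplings \cite{KRWY2,KMWW}, and the
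factorizable terms of twist 5 and 6 were found to be small \cite{Rusov}. At two
loops, Bharucha \cite{Bh} obtained the $O(\alpha_s^2\beta_0)$ correction to
$f^+(0)$. Very recently, Bharucha and Vel\'asquez \'Alvarez \cite{BV} extended it
to finite momentum transfer. Both calculations are restricted to $f^+$, to twist
2, and to the asymptotic wave function. (For sum rules with $B$-meson wave
functions see \cite{Huang}.) Twist 3, however, supplies almost half of $f^+$.

Here we remove these three restrictions and go from two loops to any number of
loops. We find the terms $\alpha_s^{n+1}n_f^n$ exactly, $n_f$ being the number of
massless flavours, and replace $n_f\ra-3\beta_0/2$ as in \cite{BG,Bh,BV}. The
summation technique is due to \cite{PP,chain,BG}. It was applied to the massless
amplitude $\gamma^*\gamma\ra\pi$ in \cite{GK}.

We first outline the method (section 2) and derive the hard amplitudes, our main
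result (section 3). We then turn to the form factors (section 4) and the
couplings (section 5). Finally, we estimate the effect on $V_{ub}$ (section 6).

\section{Outline of the large-$\beta_0$ approach}

We write all formulae for $\bar B^0\ra\pi^+$, with $m=m_b$ and massless light
quarks. The charm case follows by $b\ra c$. The starting point is
\be
F_\mu=i\int d^4x\,e^{ipx}\langle\pi(q)|T\{\bar u\gamma_\mu b(x),
m\bar b\,i\gamma_5d(0)\}|0\rangle=Fq_\mu+\tilde Fp_\mu .
\ee
Borel transformation in $s=(p+q)^2$ and quark-hadron duality give
\be
\{2f^+,\;f^++f^-\}=\frac1{\pi m_B^2f_B}\int_{m^2}^{s_0}ds\,
e^{(m_B^2-s)/M^2}\,\mathrm{Im}\{F,\;\tilde F\},
\label{sr}
\ee
and $F_0=f^++p^2f^-/(m_B^2-m_\pi^2)$. We use units $m=1$, write $\bar u=1-u$, and
define
\[
r_1=p^2,\quad r_2=(p+q)^2,\quad\Delta=r_2-r_1,\quad
\rho_v=r_1+v\Delta,\quad\rho=\rho_u,\quad A=1-\rho .
\]

Let $T_\mu\gamma_5$ be the amplitude for producing a quark and an antiquark with
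momenta $k_1$ and $k_2=q-k_1$. At tree level $T_\mu=\gamma_\mu S$, with
$S=(\s P+1)/(1-P^2)$ and $P=p+k_1$. With $\tr=\frac14\mathrm{Tr}$ and
$\mu_\pi=m_\pi^2/(m_u+m_d)$, the projection on the pion reads \cite{BF,BeFe}
\be
F_\mu=f_\pi\int_0^1du\,\tr\Big\{\Big[\varphi_\pi(u)\s q+\mu_\pi
\Big(1-\frac{u\bar u}2[\s q,\gamma^\nu]\frac\partial{\partial k_1^\nu}\Big)\Big]
T_\mu\Big\}_{k_1=uq}.
\label{proj}
\ee
It annihilates terms containing $k_i^2$, a factor $\s k_1$ on the left, or a
factor $\s k_2$ on the right. By partial integration in $u$, a term
$\gamma_\mu\s P\chi(P^2)$ in $T_\mu$ contributes
\be
2f_\pi\mu_\pi\int_0^1du\,\chi(\rho)
\Big[\frac{ur_2-\bar ur_1}\Delta\,q_\mu+\bar u\,p_\mu\Big].
\label{tw3}
\ee
Thus $F^{tree}_\mu$ is the sum of $f_\pi q_\mu\int du\,\varphi_\pi/A$ and of
(\ref{tw3}) with $\chi=1/A$. The quark-gluon terms of twist 3 and the twist 4
terms are to be added at tree level, as usual.

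Put $a=\alpha_s(\mu)C_F/4\pi$, $\kappa=\beta_0\alpha_s(\mu)/4\pi$ and
$d=4-2\epsilon$. Let ${\cal F}_\mu(\epsilon,t)/t$ be the one-loop correction to
$F_\mu$, in units of $g^2C_F/(4\pi)^{d/2}$, with the gluon denominator replaced by
$(-k^2)^{1+t-\epsilon}$. The longitudinal part of the propagator drops out by
gauge invariance. The diagrams with a chain of quark loops then sum to
\cite{chain,BG}
\be
\frac a\kappa\sum_{j\ge1}\frac{G(\epsilon,j\epsilon)}j
\Big(\frac\kappa{\epsilon+\kappa}\Big)^j,\qquad
G(\epsilon,t)=e^{\gamma_E\epsilon}\,\Pi_\epsilon^{\,t/\epsilon-1}
\Big(\frac{\mu^2}{m^2}\Big)^t{\cal F}_\mu(\epsilon,t),
\label{bare}
\ee
where $\Pi_\epsilon=6e^{\gamma_E\epsilon}\Gamma(1+\epsilon)B(2-\epsilon,2-\epsilon)$.
We shall see that $G$ is regular at the origin. For $\epsilon\ra0$, a term
$\epsilon^it^n$ of $G$ with $n\ge1$ contributes $\delta_{i0}(n-1)!\,\kappa^n$ to the
sum over $j$. The terms with $n=0$ give $G(\epsilon,0)\ln(1+\kappa/\epsilon)$.

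The latter are fixed by the known $\overline{MS}$ anomalous dimensions
\cite{PP,GK,Mikh}. These are $d\ln m^2/d\ln\mu^2=-a\gamma_{-\kappa}$ and
$\frac d{d\ln\mu^2}\int du\,\varphi_\pi\chi=a\int du\,\varphi_\pi V_{-\kappa}\chi$,
where
\be
\gamma_\epsilon=\frac{4(3-2\epsilon)\,\nu_\epsilon}{(1-\epsilon)(2-\epsilon)},
\qquad
V_\epsilon\chi(u)=2\nu_\epsilon\int_0^1dv\,z^{1-\epsilon}
\Big(1-\epsilon+\frac1{|u-v|}\Big)[\chi(v)-\chi(u)],
\ee
with $\nu_\epsilon=e^{\gamma_E\epsilon}/[\Pi_\epsilon\Gamma(1-\epsilon)]$ and
$z=\min(v/u,\bar v/\bar u)$. The product $m\mu_\pi$ is scale independent.

Twist 3 requires a further argument. The equations of motion reduce the
two-particle wave functions to the matrix element of $\bar ui\gamma_5d$ and those
of quark-gluon operators \cite{BF}. We calculate the coefficient of $\mu_\pi$ in
this basis. To our order, the quark-gluon operators do not mix into
$\bar ui\gamma_5d$. Indeed, a chain starting at $G_{\mu\nu}$ ends on a single quark,
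of momentum $k$. If $n$ derivatives act on these two fields, the counterterm is a
homogeneous polynomial of degree $n+2$ in $k$ with $n+2$ open indices. On shell,
every $k$ must carry one of these indices, and the result vanishes by
antisymmetry in $\mu\nu$.

All counterterms are therefore generated by
$\hat R_\epsilon=\gamma_\epsilon m^2\partial/\partial m^2-V_\epsilon$, where
$m\mu_\pi$ is held fixed and $V_\epsilon$ acts on twist 2 only. They equal
$-a/\kappa$ times the pole part of $\hat R_\epsilon\ln(1+\kappa/\epsilon)$, applied
to the $d$-dimensional tree amplitude. The poles cancel in every order of
$\kappa$ only if $G(\epsilon,0)=\hat R_\epsilon F^{tree}_\mu(\epsilon)$. What
remains is
\be
F_\mu=F_\mu^{tree}+a\sum_{n\ge0}\kappa^n
\Big[n!\,G_{n+1}+\frac{(-1)^n}{n+1}R_{n+1}\Big],
\label{master}
\ee
\be
\sum_nG_nt^n=\Big(\frac{e^{5/3}\mu^2}{m^2}\Big)^t{\cal F}_\mu(0,t),\qquad
\sum_nR_n\epsilon^n=\hat R_\epsilon F^{tree}_\mu\big|_{d=4}.
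\label{gen}
\ee
Explicitly, $\hat R_\epsilon$ turns $1/A$ into
$-\gamma_\epsilon\rho/A^2-V_\epsilon(1/A)$ for twist 2, and into
$-\gamma_\epsilon/A^2$ for twist 3. Only four-dimensional diagrams are left to be
calculated.

Note that in $d$ dimensions the equations of motion give
$\varphi_p\propto(u\bar u)^{-\epsilon}$ for the pseudoscalar wave function, whereas
$\varphi_p=1$ is used in \cite{BZ,DKMMO}. The difference multiplies a collinear
pole. Hence the one-loop twist 3 terms given there need not coincide with ours
at $q\neq0$. We have not compared them term by term.

\section{The hard amplitudes}

With $D=\bar y(1-y\rho)$ and $E=(y/D)^t$, we introduce the functions of $\rho$
\be
J=\int_0^1dy\,E=\frac{\pi t}{\sin\pi t}\,{}_2F_1(t,1+t;2;\rho),\qquad K=\frac{J'}t,
\label{J}
\ee
as well as $J_1=\int_0^1dy\,yE$ and $C=-t\int_0^1dy\,y^2E/D$, the last one continued
from $t<0$. Comparison of their power series shows that
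\begin{gather}
\rho J_1'=t(K-J_1),\qquad(2-t)J_1=(1+t)J-tAK,\nonumber\\
C=\rho K'+(2+t)K=[(1+t)J+t(1+\rho)K]/A .
\label{rel}
\end{gather}
We also need the averages
\be
\av\chi_i=\int_0^1dz\,z^t\chi(\rho_v),\qquad\rho_v=r_i+z(\rho-r_i),\qquad
Q_i=\av K_i\qquad(i=1,2).
\ee
Partial integration gives $\av{(\rho_v-r_i)\chi'}_i=\chi(\rho)-(1+t)\av\chi_i$.
Together with (\ref{rel}), this implies
\begin{gather}
\av{(\rho_v-r_i)C}_i=\rho K-(1+t)r_iQ_i,\qquad
(2-t)\av{J_1}_i=J-t(1-r_i)Q_i,\nonumber\\
r_i\av{J_1'}_i=tQ_i+\av{J_1}_i-J_1 .
\label{ave}
\end{gather}

The light-quark self-energies are scaleless. The two vertex corrections, the
heavy-quark self-energy and the box, multiplied by $t$, add up to
\be
\Lambda_\mu S+\gamma_\mu S\Lambda_5-\gamma_\mu S\,(4J-2J_1\s P)\,S+X_\mu .
\label{sum}
\ee
Since $k_i^2=0$, the massless denominators combine into a single power. In
$\Lambda_\mu$,
\[
\frac1{(-k^2)^{1+t}\,[-(k+k_1)^2]}
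=(1+t)\int_0^1\frac{dz\,z^t}{[-(k+\bar zk_1)^2]^{2+t}},
\]
and similarly in $\Lambda_5$. The box is needed only at $k_1=uq$, because
$\gamma_\alpha[\s q,\gamma^\nu]\gamma^\alpha=0$. Its three massless denominators give
$(2+t)\int_0^1dv\,z^{1+t}[-(k+(u-v)q)^2]^{-3-t}$. Adding the heavy denominator with
weight $\bar y$ and integrating over $k$, one finds
\begin{align}
\Lambda_\mu&=\Big\langle\int_0^1dy\,yE\Big[2\gamma_\mu-\frac tD\,
\gamma^\alpha\s l_1\gamma_\mu(y\s P_v+1)\gamma_\alpha\Big]\Big\rangle_1,\nonumber\\
\Lambda_5&=\Big\langle\int_0^1dy\,yE\Big[8-\frac tD\,
\gamma^\alpha(y\s P_v+1)\s l_2\gamma_\alpha\Big]\Big\rangle_2,\label{par}\\
X_\mu&=\frac t{1+t}\int_0^1dv\,z^{1+t}\int_0^1dy\,\frac{y^2E}D
\Big[\frac{\Box_l}4-\frac{1+t}D\Big]
\gamma^\alpha(\s l+\s l_1)\gamma_\mu(\s l+y\s P_v+1)(\s l+\s l_2)\gamma_\alpha
\Big|_{l=0}.\nonumber
\end{align}
Here $D$ and $E$ are taken at $\rho_v$, and $P_v=p+vq$, $l_1=vq-\bar yP_v$,
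$l_2=l_1-q$. For $k_1\ne uq$, the vector $vq$ stands for $zk_1$ in $\Lambda_\mu$ and for
$q-zk_2$ in $\Lambda_5$. In $d$ dimensions the integrals have the same structure,
with $y^t,z^t\ra y^{t-\epsilon},z^{t-\epsilon}$ and regular coefficients. The simple
poles from $y\ra1$ always come with a factor $t$, so that $G$ is regular at the
origin.

Using the Dirac equation, the strings in $\Lambda_\mu$ and $\Lambda_5$ become,
respectively,
\[
2y(y\rho_v-r_1)\gamma_\mu+4(yzk_1-\bar yp)_\mu(1-y\s P),\qquad
2y(\rho_v-r_2)-4y\bar y\rho_v+2\bar y\s P .
\]
With (\ref{rel}) and (\ref{ave}) it follows that
\begin{align}
\Lambda_\mu&=\lambda_1\gamma_\mu+4k_{1\mu}\av{z[C-(C+J_1')\s P]}_1
+4p_\mu\av{tK-J_1'\s P}_1,\qquad
\Lambda_5=\lambda_2-2tQ_2\s P,\nonumber\\
\lambda_1&=2\av{J_1+\rho_vJ_1'+(\rho_v-r_1)C}_1
=2\rho K+\frac{2(1-t)}{2-t}J-2\Big[r_1-\frac{t(1-r_1)}{2-t}\Big]Q_1,\label{vert}\\
\lambda_2&=\av{8J_1+4\rho_vJ_1'+2(\rho_v-r_2)C}_2=2\rho K+4J-2(1-t)r_2Q_2 .\nonumber
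\end{align}
The traces of the box, simplified by $3J_1'+\rho J_1''=tC$, are
\begin{align}
\tr[\s qX_\mu]&=-\frac2{1+t}\int_0^1dv\,z^{1+t}
\big[Cq_\mu+tK'(r_1q_\mu-\Delta p_\mu)\big],\nonumber\\
\tr X_\mu&=\frac4{1+t}\int_0^1dv\,z^{1+t}\big\{[\bar v\Delta C'-(2+t)C]P_{v\mu}
-[(1+v)C+\rho_vC']q_\mu\big\}.
\label{box}
\end{align}

We now insert (\ref{sum}) into (\ref{proj}). The $v$-integrals are reduced by
\[
\Delta\int_0^1dv\,z^{1+t}\chi=\av{(\rho_v-r_1)\chi}_1-\av{(\rho_v-r_2)\chi}_2 .
\]
For twist 3 we integrate $C'$ by parts. With $e_u=(u^t-1)/t$, we use
$\int du\,z^{1+t}=-ve_v-\bar ve_{\bar v}$, $\int du\,Q_1=-\int du\,e_uK$ and
$\int du\,Q_2=-\int du\,e_{\bar u}K$. The result is
\be
{\cal F}_\mu(0,t)=f_\pi\int_0^1du\Big[\varphi_\pi(u,\mu)\,(H_2q_\mu+\tilde H_2p_\mu)
+\frac{\mu_\pi}m\,(H_3q_\mu+\tilde H_3p_\mu)\Big],
\label{res}
\ee
where
\begin{align}
H_2={}&\frac{2(1-t)}{2-t}\Big[\frac{1-7\rho}{A^2}J+\frac{4\rho}AK\Big]+\frac{2tK}{2-t}
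-2\Big[\frac{r_1}A+\frac{t^2(1-r_1)}{(2-t)A}-\frac{(1+t)r_1}\Delta\Big]Q_1\nonumber\\
&-2\Big[\frac{(1-t)r_2+t\rho}A+\frac{r_2+tr_1}\Delta\Big]Q_2,\label{H2}\\
\tilde H_2={}&\frac{2t\Delta}{(2-t)r_1A}\big[J-AK-(1-t)(1-r_1)Q_1\big]+2t(Q_2-Q_1),\\
H_3={}&\frac2\Delta\big[r_2(uY+2e_{\bar u}U)-r_1(\bar uY+2e_uU)\big]
-\frac{4u\rho}A\av{zJ_1'}_1,\label{H3}\\
\tilde H_3={}&2(\bar uY+2e_uU)+\frac{4\rho}A\av{tK-J_1'}_1,\label{H3t}
\end{align}
and
\be
Y=\frac{\lambda_1+\lambda_2-2tQ_2}A-\frac{8J-2(1+\rho)J_1}{A^2},\qquad U=C-tK .
\label{Y}
\ee
Equations (\ref{master}), (\ref{gen}) and (\ref{res})--(\ref{Y}) give $F$ and
$\tilde F$ to all orders in $\beta_0\alpha_s$, in terms of the single function
(\ref{J}).

For $r_{1,2}<1$, (\ref{res}) is analytic in $|t|<1$. With the $\overline{MS}$ mass
there is thus no renormalon ambiguity linear in $\Lambda_{QCD}$. To pass to the
pole mass, one drops $\gamma_\epsilon$ from $\hat R_\epsilon$ and adds
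$\Sigma\rho/A^2$ to $H_2$ and $\Sigma/A^2$ to $Y$. Here
\be
\Sigma=8J(1)-4J_1(1)=\frac{12(1-t)}{2-t}\,h,\qquad
h=J(1)=\frac{\Gamma(1+t)\Gamma(1-2t)}{\Gamma(2-t)}.
\ee
The factor $\mu_\pi/m$ then stands for $\overline m\mu_\pi/m^2$, with $\overline m$ the
$\overline{MS}$ mass.

The result passes the following analytical checks.
\begin{enumerate}
\item At $t=0$, (\ref{res}) equals $\hat R_0F^{tree}_\mu$ for both twists, as
factorization requires.
\item The one-loop term of $H_2$ reproduces eq.~(13) of \cite{KRWY}, with the poles
subtracted.
\item The axial Ward identity demands $F-\tilde F=f_\pi$ at $p=-q$. At this point,
for all $t$, $H_2=\tilde H_2=0$ and $\int du\,H_3=\int du\,\tilde H_3=-6\pi t/\sin\pi t$.
\item The vector Ward identity relates $p^\mu F_\mu$ to a scalar-pseudoscalar
correlator. It must therefore be odd for twist 2 and even for twist 3 under
$r_1\leftrightarrow r_2$, $u\leftrightarrow\bar u$. This holds for all $t$.
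\item For $q\ra0$ and $\mu=m$, the one-loop twist 3 term of $p^2\tilde F$ is
$af_\pi\mu_\pi[14/A-8/A^2+6\ln A/\rho]$. This is the known correction to the quark
condensate term in the sum rule for $f_B$ \cite{JL}, as the soft-pion theorem
requires.
\end{enumerate}
Two further comparisons with the literature follow below.

\section{The $B\ra\pi$ and $D\ra\pi$ form factors}

Substituting (\ref{master}) in (\ref{sr}) gives the sum rules for $f^+$ and $F_0$ in
any order, wherever the light-cone expansion is valid. The imaginary parts are not
needed explicitly, since the $s$- and $u$-integrations can be moved into the upper
half-plane \cite{DKMMO}. We work out one case in full: the twist 3 term of $f^+(0)$,
with the pole mass.

Let $r_1=0$ and $r_2=r=1+\omega=1/x$. Then (\ref{ave}) gives $(1-t)Q_1=J-AK$, and
(\ref{H3}) becomes
\be
\int_0^1du\,H_3=2x^2\Psi-4x(1-t\bar x)N-4tx\bar x\,\Theta-4\Theta',
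\label{H30}
\ee
where $N(r)=\int_0^rd\rho\,Q_2/A$, $\Theta(r)=\int_0^rd\rho\,Q_2$ and
\be
\Psi(r)=\int_0^rd\rho\,\rho\,\Big\{\frac{4(1-t)}{2-t}
\Big[\frac{3(h-J)}{A^2}+\frac{2K}A\Big]+\frac{4-6t}{1-t}\Big[\frac JA-K\Big]\Big\}.
\ee
Put $I_1=\int_0^rd\rho\,J/A$ and $I_2=\int_0^rd\rho\,K/A$. Up to constants, and with
$\rho=r$, (\ref{rel}) yields $2tI_2=rK+(1+2t)J/t-(1+t)I_1$ and
\begin{align}
\Psi={}&\frac{4(1-t)}{2-t}\Big[3\Big(\frac{h-J}A+h\ln A+I_1\Big)+(2+3t)I_2-\frac{2J}t\Big]
\nonumber\\
&+\frac{4-6t}{1-t}\Big[I_1-\frac J{t^2}+\frac{r(J-AK)}t\Big].
\end{align}
Next, $t\Theta=\int_0^rd\rho\,K-rQ_2|_{\rho=0}$, and the power series of $K$ gives
\[
Q_2\big|_{\rho=0}=\frac\pi{\sin\pi t}\,\frac{(1-r)^{1-t}-1+(1-t)r}{(t-1)\,r^2}.
\]
Denoting $\mathrm{Im}/\pi$ by a hat, we obtain
\be
\hat J=\frac{\Gamma(1-t)\,\omega^{1-2t}}{\Gamma(t)\Gamma(2-2t)}\,
{}_2F_1(2-t,1-t;2-2t;-\omega),\qquad
t\hat\Theta=\frac{\hat J}t-\frac{\bar x\,\omega^{-t}}{1-t}.
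\ee
Finally, $Q_2$ satisfies
\[
(r-\rho)\partial_\rho Q_2=(1+t)Q_2-K,\qquad
r(r-1)(\partial_r+\partial_\rho)Q_2=(1-t)Q_2-J-(r+\rho-1)K .
\]
The second relation follows by integrating the $\rho$-derivative of
$(r-\rho)^t[\rho AK+(r-\rho)J]$. Together they give
\be
(1-r)N'=[1+t-(1-t)x]N+x(I_1-t\Theta).
\label{de}
\ee
The integration constants are fixed at threshold, where
\be
2tK\simeq\frac{\Gamma(1-t)\Gamma(1+2t)}{\Gamma(1+t)}A^{-2t}-(1+t)h .
\label{thr}
\ee
Hence $\hat I_1\ra h$ and $\hat N\ra Z\omega^{-2t}/[(1-t)h]-h/(2t)$, with
\[
Z=\int_0^1dz\,z^t\int_0^\infty\frac{d\eta}{(1+\eta)(1+z\eta)^{2t}}
=\frac1{1-t}\Big[\frac1{2t}-2\zeta_2t+8\zeta_3t^2+\dots\Big].
\]

We expand in $t$, using $w=\ln\omega$, $L_n=\mathrm{Li}_n(-\omega)$ and
$S_{12}=\frac12\int_0^\omega L_1^2\,d\omega/\omega$. To order $t^2$,
\begin{align*}
\hat\Psi={}&-4w+4t(w^2-w-2\zeta_2)
+t^2\big[-\tfrac83w^3+8\zeta_2w-8\zeta_3-4L_3\\
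&+4w^2-8\zeta_2+6L_2-8w-L_1-6L_1/\bar x-1\big],\\[1mm]
(1-t)\,r\hat N={}&-w+t(w^2+2wL_1-4L_2-4\zeta_2)
+t^2\big[-\tfrac23w^3-\tfrac52w^2L_1-wL_1^2\\
&+(5w+3L_1)L_2-2L_3-4S_{12}+6\zeta_2(w+L_1)+6\zeta_3\big],\\[1mm]
(1-t)(r^2\hat\Theta'+t\omega\hat\Theta)={}&-w
+t\big[\tfrac32w^2-2\zeta_2+(1+\bar x)w+L_1+L_2\big]
-t^2\big[\tfrac76w^3-4\zeta_2w\\
&+2\zeta_3-2L_3+2w(L_1+L_2)-xL_2+(1+\bar x)(\tfrac32w^2-2\zeta_2)\big].
\end{align*}
The $t^0$ terms cancel in (\ref{H30}), leaving $2x^2(t\delta_1+t^2\delta_2+\dots)$. The
twist 3 spectral density at $p^2=0$ is therefore
\be
\frac1\pi\mathrm{Im}F^{(3)}=2f_\pi\frac{\overline m\mu_\pi}{m^2}\,x^2
\Big\{1+a\delta_1+a\kappa\Big[\delta_2+\Big(\frac53+\ln\frac{\mu^2}{m^2}\Big)\delta_1\Big]
+O(a\kappa^2)\Big\},
\label{dens}
\ee
\begin{align}
\delta_1={}&-w^2-4wL_1+6L_2+4\zeta_2-2(1+2\bar x)w-2L_1,\\
\delta_2={}&w^3+5w^2L_1+2wL_1^2-6(w+L_1)(L_2+2\zeta_2)-4L_3+8S_{12}-16\zeta_3
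+2w^2+10L_2\nonumber\\
&+\bar x\,(5w^2+4wL_1-6L_2-12\zeta_2-4w)-6w-3L_1-6L_1/\bar x-1 .
\end{align}
As a test, the integrals $\int_0^1dx\,2x^k(t\delta_1+t^2\delta_2)$ with $k=1,2$ must
equal the first two Taylor coefficients of (\ref{H30}) at $r=0$. Both ways one
finds $3t+(\frac32+6\zeta_2)t^2$ and $\frac{22}9t+(8\zeta_2-\frac29)t^2$.

The same threshold analysis applies to $H_2$. For $\varphi_\pi=6u\bar u$, $p^2=0$,
$\mu=m$ and $\omega\ra0$, the two-loop density divided by the tree density is
\be
a\kappa\Big[\frac56w^3-12\zeta_2w-17\zeta_3
+\frac34w^2+\frac73\zeta_2-\frac{329}{12}w+\frac{451}{12}\Big].
\ee
We have compared the last four terms with the limit of eq.~(A2) of \cite{BV} and
find agreement.

\section{The $B^*B\pi$ and $D^*D\pi$ couplings}

The sum rule for $f_Bf_{B^*}g_{B^*B\pi}$ follows from the double Borel transform of
the same amplitude $F$ \cite{BKR,KRWY2}. It is therefore also determined to all
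orders by (\ref{master}). Let $\tau_i$ be conjugate to $1-r_i$, and
$\tau=\tau_1+\tau_2$. If $\chi(\rho)=\int_0^\infty d\tau\,\check\chi(\tau)e^{-\tau(1-\rho)}$,
the two types of terms in (\ref{sum}) transform as
\be
\chi(\rho_v)\ra\frac{\check\chi(\tau)}\tau\,\delta\Big(v-\frac{\tau_2}\tau\Big),\qquad
\frac{\chi(\rho_v)}A\ra\int_0^1d\xi\,\check\chi(\xi\tau)\,
\delta\Big(\bar\xi u+\xi v-\frac{\tau_2}\tau\Big).
\label{borel}
\ee
At $\tau_1=\tau_2$ one writes the transform as
$f_\pi\int d\omega\,e^{-\tau\omega}\sigma(\omega)$ and subtracts the continuum by keeping
$\omega<\omega_0=s_0/m^2-1$. For twist 2, $\sigma^{tree}=\varphi_\pi(1/2)$.

As an example, take the static limit $r_{1,2}\ra1$ with the pole mass and
$\varphi_\pi=6u\bar u$. Inserting (\ref{thr}) in (\ref{H2}) and using (\ref{borel})
with $\alpha=|2u-1|$, $\beta=|2v-1|$, the function which replaces ${\cal F}_\mu$ in
(\ref{gen}) for the ratio $\sigma/\sigma^{tree}$ is
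\be
\frac{2h(3t^2+t-3)}{2-t}+\frac{2\omega^{-2t}}{(1-t)h}
\Big\{\frac{1-t}{t(1-2t)}-\int_0^1\frac{\bar\alpha\,d\alpha}{(1+\alpha)^t}
\Big[1+2\alpha^{2t-1}\int_0^1\frac{\bar\beta^{\,t}\,d\beta}{(\alpha+\beta)^{2t}}\Big]\Big\}.
\ee
Its linear term is $G_1=\pi^2/3-4\ln2-6\ln\omega$, while $R_1=\pi^2/3+4\ln2-5$. The
sum, $2\pi^2/3-5-6\ln\omega$, agrees with the limit of eq.~(23) of \cite{KRWY2}. We
have not evaluated (\ref{borel}) at finite mass, and quote no new value for the
$D^*\ra D\pi$ width.

\section{Consequences for $V_{ub}$}

The result $f^+(0)=0.261^{+0.020}_{-0.023}$ of \cite{Bh} contains the
$O(\alpha_s^2\beta_0)$ corrections to $f_B$ and to twist 2 (the latter since amended
in \cite{BV}), but not the one to twist 3. To estimate the missing term we take
$m=4.8$~GeV, $s_0=34.3$~GeV$^2$, $M^2=8.1$~GeV$^2$ and $\mu=2.2$~GeV from \cite{Bh}. We
set $\alpha_s(\mu)=0.29$ and $\beta_0=25/3$, so that $a=0.0308$ and $\kappa=0.192$.

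By (\ref{sr}) and (\ref{dens}), $\delta_{1,2}$ are to be averaged over
$0<\omega<\omega_0$ with the weight $x^2e^{-m^2\omega/M^2}$. A five-point Gauss rule in
$(\omega/\omega_0)^{1/3}$ can be evaluated by hand:
\begin{center}
\begin{tabular}{c|ccccc|c}
$\omega$&$5\cdot10^{-5}$&0.0060&0.061&0.222&0.423&average\\\hline
weight&0.002&0.094&0.402&0.381&0.121&\\
$\delta_1$&$-71.5$&$-9.38$&4.09&6.35&5.76&3.7\\
$\delta_2$&$-532$&35.9&51.1&25.1&8.9&33.5
\end{tabular}
\end{center}
With $f_\pi=130.4$~MeV and $\overline m\mu_\pi=12$~GeV$^2$, the tree, one-loop and
two-loop terms are
\be
[f_Bf^+(0)]_{\rm twist\;3}=19.7~\mbox{MeV}\times(1+0.12+0.20).
\ee
For $f_B\simeq0.2$~GeV the last term adds about $0.02$ to $f^+(0)$. At a given
measured value of $|V_{ub}|f^+(0)$, it lowers $|V_{ub}|$ by about 7\%. It should
therefore be included whenever $f_B$ and the twist 2 term are taken to this order.

This estimate is not a new determination of $V_{ub}$. The separate corrections to
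$f_Bf^+$ and $f_B$ depend strongly on the definition of the quark mass, and the
two-loop term above changes sign if $\overline m$ is used. A determination has to
treat both sum rules in one scheme, use the one-loop twist 3 term in the form
derived here, and refit $s_0$. Moreover, the $O(\alpha_s^2)$ terms without a factor
$\beta_0$ remain unknown. Within the large-$\beta_0$ approximation,
(\ref{res})--(\ref{Y}) supply the twist 2 and $\mu_\pi$ terms of such an analysis, for
both form factors and to any order.

\end{document}
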